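\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,fullpage,microtype}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Hp}{\mathcal{H}_p}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\pr}{pr}

\title{Algebraic and transcendental CM-values of $p$-adic $\Theta$-functions}
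\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
\noindent
Daas \cite{Daas1,Daas2} proved a factorisation formula, conjectured by Giampietro and Darmon \cite{GD}, for products of CM-values of $p$-adic $\Theta$-functions. It requires coprime fundamental discriminants and contains two undetermined signs. We improve it in two directions. First, we prove it without sign ambiguity for arbitrary orders in two distinct imaginary quadratic fields in which the primes of the level are inert. Second, we decide on Shimura curves of every genus which CM-values are algebraic. For a fixed first argument, and with finitely many exceptions, a value is algebraic if and only if the two divisor classes involved have no newform in common. In particular, almost all CM-values are transcendental as soon as the genus is positive.

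\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Gross and Zagier \cite{GZ} found the prime factorisation of the norm of a difference of singular moduli. Giampietro and Darmon \cite{GD} observed that on some Shimura curves, certain infinite products of $p$-adic cross-ratios are rational numbers with factorisations of the same kind. For instance, at level $6$ and for a suitable choice of CM-points, Theorem \ref{formula} below gives
\[
\frac{\Theta(-115,-235)}{\Theta_p(-115,-235)}=\left(\frac{109\cdot 229\cdot 389\cdot 631\cdot 839\cdot 971\cdot 1069}{19^2\cdot 199\cdot 281\cdot 701\cdot 1009\cdot 1049\cdot 1091}\right)^4 .
\]
The two discriminants share a factor, so the known formula does not apply. In this paper we remove such restrictions, and we then show that the algebraicity of these products is a rare event.

We use the following notation. Let $N=pM$ be squarefree with an even number of prime factors, $p$ being one of them. Let $B_N$ be the indefinite quaternion algebra of discriminant $N$ and $R_N$ a maximal order. Let $X_N/\Q$ be the Shimura curve, $g$ its genus, $J$ its Jacobian and $W_N=\{w_m\}_{m\mid N}$ its Atkin--Lehner group. Let $R$ be a maximal $\Z[1/p]$-order in the definite algebra of discriminant $M$, let $\Gamma$ be its group of elements of norm $1$, and let $\pi\in R$ have norm $p$. Fix $\Qb\subset\Cp$. The theorem of \v{C}erednik and Drinfeld \cite{BC} identifies $X_N(\Cp)$ with $\Gamma\backslash\Hp$. For divisors $\cD=\sum m_i(a_i)$ and $\cE=\sum n_j(z_j)$ of degree zero on $\Hp$, with no $a_i$ equivalent to any $z_j$ under $\Gamma$, put
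\[
\Theta(\cD,\cE)=\prod_{\gamma\in\Gamma}\prod_{i,j}(z_j-\gamma a_i)^{m_in_j}\in\Cp^\times .
\]
Statements about such values refer only to arguments for which they are defined.

All imaginary quadratic orders $\cO\subset K$ attached to CM-points are assumed to have a discriminant $\Delta$ with $(\Delta/r)=-1$ for each prime $r\mid N$. They need not be maximal. A \emph{CM-point} of discriminant $\Delta$ is a fixed point $\tau\in\Hp$ of an optimal embedding $\cO[1/p]\to R$. Its conjugate over $\Q_p$ is written $\tau'$, and the images of $\tau,\tau'$ in $X_N$ are written $P,P'$. We recall the following from \cite{BD96,BD98,GD}.
\begin{itemize}
\item The points $P$ are the points of $X_N$ with complex multiplication by $\cO$. They are defined over the ring class field $H\subset\Q_{p^2}$ of $\cO$.
\item The group $\Pic(\cO)\times W_N$ permutes them simply transitively, with $\Pic(\cO)=\mathrm{Gal}(H/K)$. An automorphism that is non-trivial on $K$ maps each $\Pic(\cO)$-orbit $Z$ to $w_NZ$.
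\item The point $\pi\tau$ maps to $w_pP$, and $P'=w_p\mathrm{Frob}_p(P)$.
\end{itemize}
Put $\cD_\tau=(\tau)-(\tau')$ and $\Theta(\tau_1,\tau_2)=\Theta(\cD_{\tau_1},\cD_{\tau_2})$. A \emph{CM-divisor} is an integral combination of the $\cD_\tau$.

For $i\in\{1,2\}$, let $\cO_i\subset K_i$ have discriminant $D_i$, and put $\omega_i=\#\cO_i^\times$ and $D=D_1D_2$. Let $Z_i$ be a $\Pic(\cO_i)$-orbit on $X_N$, viewed as a divisor. Let $\cD_i$ be the sum of the $\cD_\tau$ over a set of lifts of its points, so that $\cD_i$ maps to $(1-w_M)Z_i$. As in \cite{Daas1}, we set
\[
\Theta(D_1,D_2)=\Theta(\cD_1,\cD_2)\qquad\text{and}\qquad\Theta_p(D_1,D_2)=\Theta(\cD_1,\pi\cD_2).
\]

\subsection{The case of genus zero}

Let $N=pq$. There are four classes $\pm a,\pm b$ modulo $2N$ whose square is $D$ modulo $4N$. Let $\delta$ be $1$ on $\pm a$ and $-1$ on $\pm b$. For coprime fundamental $D_1,D_2$, Daas proved that
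\begin{equation}\label{daas}
\left(\frac{\Theta(D_1,D_2)}{\Theta_p(D_1,D_2)}\right)^{\frac{\pm2}{\omega_1\omega_2}}=\pm\prod_{\substack{x^2<D\\x^2\equiv D\bmod 4N}}F\left(\frac{D-x^2}{4N}\right)^{\delta(x)},
\end{equation}
where $F$ is the function of Gross and Zagier. The paper \cite{Daas1} concerns the levels $6$, $10$ and $22$, where $g=0$. Its sequel \cite{Daas2} treats the $29$ levels for which $X_N/w_N$ has genus zero, all of which have two prime factors.

For general discriminants the factor attached to $x$ depends on more than $m=(D-x^2)/4N$. Let
\[
Q_x(s,t)=D_1s^2+2xst+D_2t^2 .
\]
For a prime $r$, let $k=k_r$ be the largest integer such that all values of $r^{-2k}Q_x$ on $\Z^2$ are integers congruent to $0$ or $1$ modulo $4$. Put $n=n_r=v_r(m)-4k$. If one of these values $\Delta$ is prime to $r$, put $\epsilon_r=(\Delta/r)$; the choice of $\Delta$ will not matter. Otherwise put $\epsilon_r=0$. Define
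\[
c_r=\begin{cases}n+1&\text{if }\epsilon_r=1,\\1&\text{if }\epsilon_r=-1,\\\min(2,n+1)&\text{if }\epsilon_r=0,\end{cases}
\qquad\qquad \rho_r=c_rr^k+2\,\frac{r^k-1}{r-1},
\]
\[
\nu_r=\sum_{j=0}^{k-1}(v_r(m)-4j)r^j+\begin{cases}\frac{n+1}{2}\,r^k&\text{if }\epsilon_r\neq0,\\ n\,r^k&\text{if }\epsilon_r=0.\end{cases}
\]
Let $B_x$ be the definite quaternion algebra $(D_1,x^2-D)_\Q$. Call a prime \emph{special} if exactly one of $B_x$ and $B_N$ ramifies there. If there is a unique special prime $\ell$, we set
\[
F(D_1,x,D_2)=\ell^{\,\nu_\ell\prod_{r\nmid N\ell}\rho_r},
\]
and otherwise $F(D_1,x,D_2)=1$. For coprime discriminants we always have $k_r=0$ and $\epsilon_r\ne0$, and we recover $F(m)$. From now on $\pm a$ is the pair of classes attached to $Z_1,Z_2$ by Equation \eqref{adef} below.

\begin{theorem}\label{formula}
Suppose that $X_N/w_N$ has genus zero and that $K_1\neq K_2$. Then $\Theta(D_1,D_2)/\Theta_p(D_1,D_2)$ is the square of a rational number. Taking the positive root,
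\[
\left(\frac{\Theta(D_1,D_2)}{\Theta_p(D_1,D_2)}\right)^{\frac{2}{\omega_1\omega_2}}=\prod_{d_1,d_2}\ \prod_{\substack{x^2<D/(d_1d_2)^2\\x^2\equiv D/(d_1d_2)^2\bmod4N}}F\left(\frac{D_1}{d_1^2},x,\frac{D_2}{d_2^2}\right)^{\mu(d_1)\mu(d_2)\delta(d_1d_2x)},
\]
where $d_i$ runs over the positive divisors of the conductor of $\cO_i$ and $\mu$ is the M\"obius function.
\end{theorem}

\subsection{The case of arbitrary genus}

If $g=0$, every factor $\Theta(\tau_1,\tau_2)$ is already algebraic. Daas asks in \cite[Remark 1.5]{Daas2} when this happens in general. He reports experiments in which the values appear algebraic for $(N,p)=(15,3)$ and $(34,17)$, but not for $(15,5)$.

Let $N$ be arbitrary. By \cite{Rib75,Rib80}, $J$ is isogenous over $\Q$ to $\prod_fA_f$, where $f$ runs over the Galois orbits of newforms in $S_2(\Gamma_0(N))$, and over $\Qb$ the $A_f$ are simple and pairwise non-isogenous. The involution $w_m$ acts on $A_f$ as the Fourier coefficient $a_m(f)=\pm1$. Let $e_f\in\mathrm{End}(J)\otimes\Q$ be the idempotent of $A_f$. A CM-divisor $\cD$ has a class $[\cD]\in J(\Qb)\otimes\Q$, and we define its \emph{spectrum} by
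\[
\mathrm{Sp}(\cD)=\{f : e_f[\cD]\neq0\}.
\]

\begin{theorem}\label{main}
There is a constant $C_N$, depending only on $N$, such that the following holds for every CM-divisor $\cD$. Here $\tau$ runs over the CM-points modulo $\Gamma$, and $\Delta$ is the discriminant of $\tau$.
\begin{enumerate}
\item[(a)] If $\mathrm{Sp}(\cD)\cap\mathrm{Sp}(\cD_\tau)=\emptyset$, then $\Theta(\cD,\cD_\tau)$ is algebraic.
\item[(b)] If $\mathrm{Sp}(\cD)\cap\mathrm{Sp}(\cD_\tau)\neq\emptyset$, then $\Theta(\cD,\cD_\tau)$ is transcendental, except for finitely many $\tau$. The exceptions with $|\Delta|>C_N$ belong to at most $g^2$ imaginary quadratic fields.
\item[(c)] If $|\Delta|>C_N$, then $f\notin\mathrm{Sp}(\cD_\tau)$ if and only if $P'=w_mP$ for some $m\mid N$ with $a_m(f)=1$.
\end{enumerate}
\end{theorem}

For individual values the hypothesis $g=0$ is therefore optimal, in a strong sense.

\begin{corollary}\label{density}
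Let $N\notin\{6,10,22\}$ and $\varepsilon>0$. Among the pairs of CM-points modulo $\Gamma$ with $|D_1|,|D_2|\le Y$, all but a proportion $O(Y^{-1/2+\varepsilon})$ have $\Theta(\tau_1,\tau_2)$ transcendental. The same holds for $\Theta(\tau_1,\tau_2)/\Theta(\tau_1,\pi\tau_2)$, unless
\[
(N,p)\in\{(14,7),(15,5),(21,3),(33,11),(34,2),(46,23)\}.
\]
In these six cases the quotient is always algebraic.
\end{corollary}

We can also treat the numerator and the denominator in Equation \eqref{daas}. Call distinct fundamental discriminants $D_1,D_2$ \emph{linked} if some newform $f\in S_2(\Gamma_0(N))$ satisfies
\[
a_p(f)=1\qquad\text{and}\qquad L(f,1)\,L'(f\otimes\chi_{D_1},1)\,L'(f\otimes\chi_{D_2},1)\neq0 .
\]

\begin{theorem}\label{norms}
Fix a fundamental $D_1$ and an orbit $Z_1$. Then $\Theta(D_1,D_2)$ is transcendental for all but at most $g^2$ of the discriminants $D_2$ linked to $D_1$, and the same is true of $\Theta_p(D_1,D_2)$. If $X_N/w_N$ has genus zero, both numbers are algebraic for every fundamental $D_2\ne D_1$ that is not linked to $D_1$.
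\end{theorem}

If some $f$ has $a_p(f)=1$ and $L(f,1)\neq0$, there are infinitely many mutually linked discriminants by \cite[Theorem B]{FH}. This is the case for $(N,p)=(15,5)$. There the rational number of Theorem \ref{formula} is a quotient of two transcendental numbers for all linked pairs, with at most one exception $D_2$ for each $D_1$. For $(15,3)$ and $(34,17)$ no pair is linked, so $\Theta(D_1,D_2)$ is algebraic, and hence so are the individual values in class number one. Corollary \ref{density} shows that almost all individual values are nevertheless transcendental in these two cases as well.

\subsection{Relation to earlier work}

Crabit Nicolau \cite{CN} gave an archimedean proof of the Giampietro--Darmon formula, and Bordignon and Hassan \cite{BH} proved a rationality theorem in higher weight. Both assume coprime discriminants. For the $j$-function, general discriminants were studied by Lauter and Viray \cite{LV}. Our proof of Theorem \ref{formula} follows the plan of the algebraic proof in \cite{Daas1}. In place of the theorem of Phillips \cite{Phillips} it uses the multiplicity formula of Gross and Keating \cite{GK} and the counting method of Kudla, Rapoport and Yang \cite{KR,KRY}, who computed the corresponding intersection numbers without orientations.

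We know of no earlier transcendence result for these CM-values. Transcendence theory was brought to bear on $p$-adic heights by Bertrand \cite{Ber}, and bounds for the rank of algebraic points in $p$-adic analytic subgroups are due to Waldschmidt; see \cite{Wal}. Our Theorem \ref{rank} is a bound of this type. We prove it by Schneider's method, using Laurent's interpolation determinants \cite{Lau} and the argument of Philippon's zero estimate \cite{Phi}. The finiteness of CM-points in groups of finite rank goes back to Buium and Poonen \cite{BP}. Our use of ring class fields follows Rosen and Silverman \cite{RS} and K\"uhne \cite{Kuh}.

\subsection{Outline of the paper}

Section \ref{secalg} proves Theorem \ref{formula}. Section \ref{sectrans} proves a transcendence theorem for extensions of totally degenerate abelian varieties by $\mathbb G_m$. In Section \ref{seccm} we deduce from it that the arguments at which a given $\Theta$-function is algebraic span a space of bounded dimension. The Andr\'e--Oort theorem then shows that such a space contains few CM-divisors.

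\begin{remark}
We do not settle the conjecture of \cite[Remark 1.4]{Daas2} that the quotient $\Theta(D_1,D_2)/\Theta_p(D_1,D_2)$ itself is algebraic only when $X_N/w_N$ has genus zero. Theorem \ref{main} applies to its factors $\Theta(\cD_1-\pi^{-1}\cD_1,\cD_\tau)$. For the full product, however, the relevant classes lie in the fixed space $J(\Q)\otimes\Q$, and our rank bound says nothing. This case is tied to the non-vanishing of $p$-adic heights in rank one; see \cite[Remark 3]{Daas1}. Nor can we exclude the finitely many exceptions in Theorems \ref{main} and \ref{norms}.
\end{remark}

\section{The factorisation formula}\label{secalg}

Apart from Lemma \ref{unit}, which holds for all $N$, this section assumes the hypotheses of Theorem \ref{formula}. We write $N=pq$.

\subsection{From \texorpdfstring{$\Theta$}{Theta}-functions to intersection numbers}

Let $\Gamma_0\subset\Gamma$ have finite index, and let $\theta(z)$ be the product $\Theta(\cD,(z)-(z_0))$ taken over $\Gamma_0$ only. By \cite{GvdP}, $\theta$ is meromorphic on $\Hp$ with divisor $\sum_{\gamma\in\Gamma_0}\gamma\cD$. It satisfies $\theta(\gamma z)=c(\gamma)\theta(z)$ for a character $c$ of $\Gamma_0$, its factor of automorphy.

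\begin{lemma}\label{unit}
If $\cD$ is a CM-divisor, then $|c(\gamma)|=1$ for all $\gamma\in\Gamma_0$.
\end{lemma}
\begin{proof}
Let $z$ be a point that does not reduce to a vertex of the Bruhat--Tits tree. Then $|z-\tau|=|z-\tau'|$ for all $\tau\in\Q_{p^2}\setminus\Q_p$. Indeed, otherwise $z$ would be at distance less than $|\tau-\tau'|$ from $\tau$ or $\tau'$, and would reduce to the same vertex as they do. The same holds for $\gamma z$. Hence every factor of the product $\theta(\gamma z)/\theta(z)$ has absolute value $1$.
\end{proof}

Let $\cM$ be Drinfeld's moduli stack of false elliptic curves over $\Z$. It is regular and proper, and smooth with connected fibres over $\Z[1/N]$. The intersection number $(\ \cdot\ )_\ell$ of two divisors on $\cM$ is the sum of the local lengths at their common $\overline{\mathbb F}_\ell$-points, each divided by the order of its automorphism group. The divisor
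\[
E_i=(1-w_p)(1-w_q)Z_i=(1+w_N)(1-w_q)Z_i
\]
is defined over $\Q$. Let $\cE_i$ be the horizontal divisor on $\cM$ with the same coefficients on the corresponding reduced points. The pullback of $E_i$ to $\cM_\Q$ is the generic fibre of $(\omega_i/2)\cE_i$.

\begin{prop}\label{toint}
The number $\Theta(D_1,D_2)/\Theta_p(D_1,D_2)$ is the square of a rational number. Its valuation at a prime $\ell$ is $\frac{\omega_1\omega_2}{2}(\cE_1\cdot\cE_2)_\ell$.
\end{prop}
\begin{proof}
The divisor $E_1$ is pulled back from a divisor of degree zero on $X_N/w_N$. It is therefore the divisor of some $\phi\in\Q(X_N)$. Let $\theta$ be the $\Theta$-function of $\cD_1-\pi^{-1}\cD_1$ for the group $\Gamma$. Since $-1\in\Gamma$, the functions $\theta$ and $\phi^2$ have the same divisor on $\Hp$. By Lemma \ref{unit}, $|\theta/\phi^2|$ is $\Gamma$-invariant and hence bounded. Bounded holomorphic functions on $\Hp$ are constant, so
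\[
\frac{\Theta(D_1,D_2)}{\Theta_p(D_1,D_2)}=\Theta(\cD_1-\pi^{-1}\cD_1,\cD_2)=\phi\big((1-w_q)Z_2\big)^2 .
\]
The number $\phi((1-w_q)Z_2)$ lies in $K_2$ and has conjugate $\phi(w_N(1-w_q)Z_2)$. The two are equal, because $\phi\circ w_N$ is a constant multiple of $\phi$. The number is thus rational, and its square is $\phi(E_2)$.

On $\cM$ we have $\mathrm{div}(\phi)=(\omega_1/2)\cE_1+V$ with $V$ vertical, and $(\mathrm{div}(\phi)\cdot\cE_2)_\ell=v_\ell(\phi(E_2))/\omega_2$. It remains to see that $\cE_2$ has degree zero on every component of every fibre. This is clear for $\ell\nmid N$. For $\ell=p$ it holds because $E_2$ is the image of a CM-divisor, and $\tau,\tau'$ reduce to smooth points of the same component. The case $\ell=q$ follows from the symmetry of $E_2$ in $p$ and $q$.
\end{proof}

\subsection{Two local computations}

Fix $x$ with $x^2<D$ and $x^2\equiv D\bmod 4N$. The algebra $B_x$ is generated by elements $j_1,j_2$ with $j_i^2=D_i$ and $j_1j_2+j_2j_1=2x$. Put $\alpha_i=(D_i+j_i)/2$. Then $s\alpha_1+t\alpha_2$ has discriminant $Q_x(s,t)$, and
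\begin{equation}\label{xrel}
\alpha_1\overline{\alpha}_2+\alpha_2\overline{\alpha}_1=\frac{D-x}{2},\qquad \Nm(\alpha_1\alpha_2-\alpha_2\alpha_1)=\frac{D-x^2}{4}.
\end{equation}
So $\alpha_1,\alpha_2$ generate an order of reduced discriminant $(D-x^2)/4$.

Let $r\nmid N$ be a prime. By the definition of $k$, there are integers $t_i$ such that the $\beta_i=(\alpha_i-t_i)/r^k$ are integral. The element $\beta_1+\beta_2$ is integral too. To see this for $r=2$, compare the discriminants $4^{-k}Q_x(1,\pm1)$. Their difference is not $2$ modulo $4$, which gives $4^k\mid x$, so that the trace and the discriminant of $\beta_1+\beta_2$ have the same parity.

Thus $\beta_1,\beta_2$ generate a $\Z_r$-order $\mathcal S$ of reduced discriminant $r^n$. Since $k$ is maximal, after a linear change of generators we may assume that $\Z_r[\beta_1]$ is a maximal quadratic order. We take it split, inert or ramified according as $\epsilon_r$ is $1$, $-1$ or $0$.

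\begin{lemma}\label{count}
If $r\nmid N$ and $B_x$ is split at $r$, then exactly $\rho_r$ maximal orders of $B_x\otimes\Q_r$ contain $\alpha_1$ and $\alpha_2$.
\end{lemma}
\begin{proof}
We first show that $c_r$ maximal orders contain $\mathcal S$. If $\epsilon_r=1$, then $\mathcal S$ is an Eichler order of level $r^n$, and there are $n+1$. If $\epsilon_r=-1$, only one maximal order contains $\beta_1$. If $\epsilon_r=0$, exactly two contain $\beta_1$, and they are adjacent. For $n=0$ the order $\mathcal S$ is one of them. For $n>0$, reduce modulo $r$ one that contains $\mathcal S$. The image of $\mathcal S$ is a proper subalgebra of $M_2(\mathbb F_r)$ containing a non-zero nilpotent. It lies in a Borel subalgebra, so $\mathcal S$ lies in both orders.

An integral element $\beta$ stabilises $\Lambda+\beta\Lambda$ for any lattice $\Lambda\subset\Q_r^2$. Hence a vertex of the tree contains $r^k\beta$ if and only if it lies within distance $k$ of a vertex containing $\beta$. The subtrees attached to $\beta_1$ and $\beta_2$ meet. We must therefore count the vertices within distance $k$ of their intersection, which is a subtree with $c_r$ vertices and $c_r(r-1)+2$ outgoing edges. The count is
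\[
c_r+\big(c_r(r-1)+2\big)(1+r+\dots+r^{k-1})=\rho_r.\qedhere
\]
\end{proof}

\begin{lemma}\label{mult}
Let $\ell\nmid N$ ramify in $B_x$. View $\alpha_1,\alpha_2$ as endomorphisms of the formal group of dimension $1$ and height $2$ over $\overline{\mathbb F}_\ell$. The locus in its deformation space to which both lift has length $\nu_\ell$.
\end{lemma}
\begin{proof}
Suppose that the lattice $\langle1,\alpha_1,\alpha_2\rangle$ has Gross--Keating invariants $(0,a_2,a_3)$. By \cite[Proposition 5.4]{GK}, the length is
\[
\sum_{0\le j<a_2/2}(a_2+a_3-4j)\ell^j+\begin{cases}\frac12(a_3-a_2+1)\ell^{a_2/2}&\text{if $a_2$ is even,}\\0&\text{if $a_2$ is odd.}\end{cases}
\]
In the division algebra, these invariants are the values of $v=v_\ell\circ\Nm$ on a basis that is orthogonal for this valuation.

After adding a scalar, $v(\beta_1)$ is $0$ if $\epsilon_\ell=-1$ and $1$ if $\epsilon_\ell=0$. Choose $\beta_2$ with maximal valuation in its class modulo $\langle1,\beta_1\rangle$. Then $1,\beta_1,\beta_2$ is an orthogonal basis, $v(\beta_1)\le v(\beta_2)$, and $v(\beta_1)+v(\beta_2)=v(\beta_1\beta_2-\beta_2\beta_1)=n$. So $a_2=2k+v(\beta_1)$ and $a_2+a_3=n+4k=v_\ell(m)$. Substituting gives $\nu_\ell$.
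\end{proof}

\subsection{Proof of Theorem \ref{formula}}

Let $\cZ_i\to\cM$ classify false elliptic curves $A$ with an action of $\cO_i$, not necessarily optimal. Write $\alpha_i$ for the endomorphism given by $(D_i+\sqrt{D_i})/2$. Away from $N$, the stack $\cZ_i$ is locally a relative Cartier divisor; see \cite[Section 5]{GK} and \cite[Chapter 3]{KRY}.

The same holds at $\ell\mid N$. There $\cM$ is uniformised by copies of Drinfeld's formal half plane indexed by $\Z$, and since $\alpha_i$ is an $\ell$-adic unit, it lifts exactly along its fixed locus. As $\ell$ is inert in $\cO_i$, the element $\alpha_i$ fixes one vertex of the tree and no edge. Its fixed locus in each copy therefore consists of two sections. They lie in the chart of that vertex and are cut out by a binary quadratic form of discriminant $D_i$.

Let $\mathfrak m\subset R_N$ be the two-sided ideal with $R_N/\mathfrak m=\mathbb F_{p^2}\times\mathbb F_{q^2}$. In characteristic zero, $A[\mathfrak m]$ is free of rank one over this ring. So $\alpha_i$ acts on it as one of the four roots $o_i$ of its minimal polynomial, the \emph{orientation}. By flatness this remains true in every characteristic, and $\cZ_i=\bigsqcup\cZ_i(o_i)$. The class group preserves orientations, while $w_r$ conjugates the component at $r$; see \cite{BD96,Phillips}. Put
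\begin{equation}\label{adef}
a(o_1,o_2)=D-2(o_1\overline{o}_2+o_2\overline{o}_1)\in\Z/2N\Z .
\end{equation}
Conjugating one orientation at $r$ changes the sign of $a$ modulo $2r$. For fixed $o_1$, the map $o_2\mapsto a(o_1,o_2)$ is a bijection onto the four classes with square $D$ modulo $4N$. The orbit $Z_i$ determines the pair $\{o_i,\overline o_i\}$. So $Z_1$ and $Z_2$ determine $\pm a$, and this is the choice made in Theorem \ref{formula}.

\begin{prop}\label{intnum}
For every prime $\ell$,
\[
\big(\cZ_1(o_1)\cdot\cZ_2(o_2)\big)_\ell=\sum_{\substack{x^2<D\\x\equiv a(o_1,o_2)\bmod2N}}v_\ell\big(F(D_1,x,D_2)\big).
\]
\end{prop}
\begin{proof}
Since $K_1\neq K_2$, the endomorphism algebra at a point of $\cZ_1\times_\cM\cZ_2$ in characteristic $\ell$ is the definite algebra $B'$ that differs from $B_N$ exactly at $\ell$ and $\infty$. The first relation in \eqref{xrel} attaches to the point an integer $x$ with $x^2<D$ and $B_x\cong B'$. Letting this relation act on $A[\mathfrak m]$ shows that $x\equiv a(o_1,o_2)\bmod2N$ for the orientations of the point.

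Fix such an $x$, so that $\ell$ is the unique special prime. We first count without orientations. The pairs $(\alpha_1,\alpha_2)$ in $B'$ with invariant $x$ form one conjugacy class, with centraliser $\Q^\times$. By the uniformisation of the supersingular locus \cite{BC,KRY}, their contribution is therefore $1/\#\Z^\times=1/2$ times a product of local factors, each counted modulo $\Q_r^\times$.
\begin{itemize}
\item A prime $r\nmid N\ell$ gives $\rho_r$, by Lemma \ref{count}.
\item A prime $r\mid N$ other than $\ell$ gives $2$, the number of classes in $B_r'^\times$ modulo $\Q_r^\times$ and units.
\item If $\ell\nmid N$, the prime $\ell$ gives two such classes, each with length $\nu_\ell$ by Lemma \ref{mult}.
\item If $\ell\mid N$, it gives two copies of the formal half plane. The $\alpha_i$ generate an order, so they fix the same vertex. The length in each copy is the valuation of the resultant $(x^2-D)/4$ of the two binary forms, which is $v_\ell(m)+1=2\nu_\ell$.
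\end{itemize}
In both cases the total is $4\nu_\ell\prod_{r\nmid N\ell}\rho_r$. The diagonal action of $W_N$ preserves $x$ and permutes the four values of $o_1$ transitively. Moreover, $o_1$ and $x$ determine $o_2$. Each compatible pair of orientations thus receives a quarter of the total.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Let $o_i$ be an orientation of $Z_i$. If $d$ divides the conductor of $\cO_i$, then $d$ is prime to $N$. So $o_i$ induces an orientation for the discriminant $D_i/d^2$, and hence a divisor $\cE_i^{(d)}$ defined like $\cE_i=\cE_i^{(1)}$. Comparing generic fibres gives $(1-w_q)\cZ_i(o_i)=\sum_d\cE_i^{(d)}$. Since $F$ is even in $x$, Proposition \ref{intnum} yields
\[
\sum_{d_1,d_2}\big(\cE_1^{(d_1)}\cdot\cE_2^{(d_2)}\big)_\ell=\Big(2\sum_{x\equiv a}-2\sum_{x\equiv b}\Big)v_\ell\big(F(D_1,x,D_2)\big)=\sum_x\delta(x)v_\ell\big(F(D_1,x,D_2)\big).
\]
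The same identity holds for the pair $D_1/d_1^2,D_2/d_2^2$, whose sign function is $x\mapsto\delta(d_1d_2x)$. M\"obius inversion and Proposition \ref{toint} complete the proof.
\end{proof}

\section{A transcendence theorem}\label{sectrans}

This section is independent of the previous one and has its own notation.

\subsection{Extensions of totally degenerate abelian varieties}

Let $A/\Qb$ be an abelian variety that is totally degenerate at the chosen place above $p$. This means that $A(\Cp)=T/\Lambda$ analytically, where $T$ is a split torus and $u\mapsto\log|u|$ maps $\Lambda$ isomorphically onto a full lattice. Abelian subvarieties of $A$ are again totally degenerate, and homomorphisms lift to the tori; see \cite[Chapter 6]{FvdP}. The group $T^0$ of points with unit coordinates injects into $A(\Cp)$. We put $A^0=T^0\cap A(\Qb)$.

A character $c\colon\Lambda\to\Cp^\times$ defines an algebraic extension of $A$ by $\mathbb G_m$,
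\[
G_c=(\mathbb G_m\times T)/\{(c(\lambda),\lambda):\lambda\in\Lambda\}.
\]
It splits if and only if $c$ is the restriction of a monomial on $T$. Call $c$ \emph{admissible} if $|c|=1$ and $G_c$ is defined over $\Qb$. The model over $\Qb$ is unique, as the extension has no automorphisms. For $u\in A^0$, the elements $t$ with $(t,u)\in G_c(\Qb)$ then form a class
\[
\kappa_c(u)\in\Cp^\times/\Qb^\times .
\]
This class is multiplicative in $u$ and in $c$, and compatible with homomorphisms of abelian varieties. Note that the target group is torsion-free.

\begin{theorem}\label{rank}
Let $c$ be admissible. Let $A'\subset A$ be the largest abelian subvariety over which $G_c$ has finite order, and put $d=\dim A/A'$. Then $\ker\kappa_c$ contains every element of $A^0$ that is torsion in $A/A'$. The image of $\ker\kappa_c$ in $A/A'$ has rank at most $d^2$.
\end{theorem}

We begin with a reduction. For an abelian subvariety $B\subset A$, there is a homomorphism $A\to B$ that restricts to multiplication by some $m\geq1$ on $B$. Hence the $m$-th power of any element of $A^0\cap B$ comes from $B^0$.

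On the period lattice of $A'$, some power of $c$ is a monomial. This monomial has absolute value $1$ on the lattice, so it is trivial. Thus $\kappa_c$ is trivial on $A'^0$, which proves the first claim. If $A''$ is a complement to $A'$, a fixed power of each element of $A^0$ lies in $A'^0A''^0$. For the second claim we may therefore replace $A$ by $A''$.

From now on we assume that $A'=0$ and $d=\dim A\geq1$. Write $G=G_c$, with projection $\pr\colon G\to A$. Then $G=\mathrm{Spec}_A\bigoplus_{j\in\Z}\cP^j$ for some $\cP\in\Pic^0(A)$. Fix a symmetric very ample line bundle $\cL$ on $A$, and put
\[
V(m,e)=\bigoplus_{j=0}^eH^0(A,\cL^m\otimes\cP^j)\subset H^0(G,\pr^*\cL^m).
\]

\subsection{A zero estimate}

For a finite set $\Sigma\subset G(\Qb)$ containing $0$, let $\Sigma(i)$ be the set of sums of $i$ elements of $\Sigma$. It is important that the next lemma allows $e$ to be much larger than $m$.

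\begin{lemma}\label{zero}
There is a constant $C$, depending only on $(A,\cL)$, with the following property. Let $m,e\ge1$, and suppose that a non-zero $f\in V(m,e)$ vanishes on $\Sigma(d+1)$. Then either $\#\Sigma\le Cem^d$, or there is an abelian subvariety $B$ of dimension $b<d$ such that the image of $\Sigma$ in $A/B$ has at most $Cm^{d-b}$ elements.
\end{lemma}
\begin{proof}
Let $\overline G$ be the $\mathbb P^1$-bundle over $A$ that compactifies $G$, with boundary divisors $D_0$ and $D_\infty$. The line bundle $\mathcal N=\cO(eD_\infty)\otimes\pr^*\cL^{m+1}$ has $V(m+1,e)$ as its space of sections. It is very ample, because each $\cL^{m+1}\otimes\cP^j$ is a translate of a very ample bundle. The divisors $D_0,D_\infty$ are disjoint and numerically equivalent. So for an abelian subvariety $B$ of dimension $b$, the $\mathcal N$-degree of the preimage of $B$ in $\overline G$ is
\begin{equation}\label{deg}
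(b+1)\,e\,(m+1)^b\,(\cL^b\cdot B).
\end{equation}

Let $Z\subset G$ be the zero set of $f$. A translate of $f$ lies in $\bigoplus_{j=0}^eH^0(\cL^m\otimes\mathcal Q\otimes\cP^j)$ for some $\mathcal Q\in\Pic^0(A)$. Multiply it by the sections of $\cL\otimes\mathcal Q^{-1}$, which have no common zero. This shows that every translate of $Z$ is cut out in $G$ by sections of $\mathcal N$.

For $0\le i\le d+1$, put $Z_i=\bigcap_{\sigma\in\Sigma(i)}(Z-\sigma)$. These sets decrease, contain $0$ and have dimension at most $d$. So $\dim Z_i=\dim Z_{i+1}$ for some $i$. Let $W$ be a component of $Z_{i+1}$ of this dimension, and let $H\ne G$ be the identity component of its stabiliser. The set
\[
E=\{\gamma\in G: W+\gamma\subset Z_i\}=\bigcap_{w\in W}(Z_i-w)
\]
contains $\Sigma$. It is a finite union of cosets of $H$, because each $W+\gamma$ is one of the finitely many components of $Z_i$. It is also a linear section of $G$ in the embedding given by $\mathcal N$. The cosets have equal degrees, since the connected group $G$ acts on $\overline G$. The refined B\'ezout inequality \cite[Example 12.3.1]{Ful} now gives
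\[
\#\big((\Sigma+H)/H\big)\cdot\deg\overline H\le\deg\overline G .
\]
If $H\supset\mathbb G_m$, then $H=\pr^{-1}(B)$ with $B\neq A$, and \eqref{deg} gives the second alternative. Otherwise $H\to\pr(H)$ is an isogeny that splits $G$. Then $\pr(H)\subset A'=0$, so $H=0$ and we obtain the first alternative.
\end{proof}

\subsection{Proof of Theorem \ref{rank}}

We argue by induction on $d$, the case $d=0$ being trivial. Suppose that $u_1,\dots,u_r\in\ker\kappa_c$ are independent, with $r=d^2+1$. For $a\in\Z^r$, put $u^a=\prod u_i^{a_i}$, $\gamma_a=(1,u^a)\in G(\Qb)$ and $x_a=\pr(\gamma_a)$. Let $S$ be a large integer and set
\[
n=\lceil S^{d-1}\log S\rceil .
\]
All constants below are independent of $S$.

\medskip\noindent\textbf{Step 1: sections of small height.}
Choose $\xi_0,\dots,\xi_d\in H^0(A,\cL)$ with $\xi_1/\xi_0,\dots,\xi_d/\xi_0$ algebraically independent. Choose $y\in A(\Qb)$ with $t_y^*\cL\cong\cL\otimes\cP$, where $t_y$ denotes translation. Let $k$ be a number field over which all these data and the $\gamma_a$ are defined. Sums over places of $k$ are weighted by local degrees, and $\mathfrak p$ is the place given by $\Qb\subset\Cp$.

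Rigidify $\cL$ and $\cP$ at the origin and give them their canonical metrics at all places \cite[Section 9.5]{BG}. These are compatible with tensor products and homomorphisms, and with translations up to a constant. For a non-zero section $s$, let $\|s\|_v$ be its supremum norm and put $h(s)=\sum_v\log\|s\|_v$. Let $\hat h$ be the N\'eron--Tate height of $\cL$. Thus $\sum_v\log\|\eta\|_v=-\hat h(x)$ for every non-zero $k$-rational vector $\eta$ in the fibre $\cL_x$.

There is an isometry $t_{jy}^*\cL\otimes\cL_{jy}^{-1}\cong\cL\otimes\cP^j$. So $t_{jy}^*\xi_0$ gives a non-zero section $s_j$ of $\cL\otimes\cP^j$ with $h(s_j)=h(\xi_0)+j^2\hat h(y)$.

For each $0\le j\le nS$, fix one decomposition $j=j_1+\dots+j_n$ with $0\le j_i\le S$. Multiply $s_{j_1}\cdots s_{j_n}$ by all monomials of degree $n$ in the $\xi_i$. This produces linearly independent elements $f_1,\dots,f_L\in V(2n,nS)$, each lying in a single summand, with
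\begin{equation}\label{hf}
L=(nS+1)\binom{n+d}{d}\asymp n^{d+1}S,\qquad h(f_i)\le CnS^2 .
\end{equation}

\medskip\noindent\textbf{Step 2: a non-zero determinant.}
Let $\Sigma=\{\gamma_a:0\le a_i<S\}$. It has $S^{d^2+1}$ elements, whereas $n^{d+1}S\ll S^{d^2}(\log S)^{d+1}$. Let $B\subset A$ be an abelian subvariety of dimension $b<d$. By induction, the $x_a$ that lie in $B$ form a group of rank at most $b^2$. So the image of $\Sigma$ in $A/B$ has at least $S^{r-b^2}\geq S^{d(d-b)+1}$ elements, whereas $n^{d-b}\le S^{d(d-b)}$.

For large $S$, both alternatives of Lemma \ref{zero} therefore fail. Hence no non-zero combination of the $f_i$ vanishes on $\Sigma(d+1)$. There are thus $a(1),\dots,a(L)\in\Z^r$ of size $O(S)$ with
\[
0\neq\Delta=\det\big(f_i(\gamma_{a(l)})\big)_{i,l}\in\bigotimes_{l=1}^L\cL^{2n}_{x_{a(l)}} .
\]
This vector is $k$-rational, so
\begin{equation}\label{lower}
\sum_v\log\|\Delta\|_v=-2n\sum_l\hat h(x_{a(l)})\geq-CLnS^2 .
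\end{equation}

\medskip\noindent\textbf{Step 3: the places $v\neq\mathfrak p$.}
A point $\gamma\in G$ is a non-zero linear form on a fibre of $\cP$, and $\gamma\mapsto\log\|\gamma\|_v$ is a homomorphism. Hence $|\log\|\gamma_{a(l)}\|_v|\le C_vS$, with $C_v=0$ for almost all $v$. If $f_i$ lies in the $j$-th summand, then $\|f_i(\gamma)\|_v\le\|f_i\|_v\|\gamma\|_v^j$. Since $j\le nS$, we find
\begin{equation}\label{other}
\log\|\Delta\|_v\le\sum_i\log\|f_i\|_v+C_vLnS^2+\begin{cases}L\log L&\text{if }v\mid\infty,\\0&\text{otherwise.}\end{cases}
\end{equation}

\medskip\noindent\textbf{Step 4: the place $\mathfrak p$.}
Trivialise the pullback of $\cL$ to $T$, and trivialise that of $\cP$ by $u\mapsto(1,u)$. Then $f_i$ becomes an everywhere convergent Laurent series $\tilde f_i=\sum_{\mu\in\Z^d}f_{i,\mu}u^\mu$. Because $\gamma_a=(1,u^a)$, the vector $f_i(\gamma_a)$ becomes $\tilde f_i(u^a)$.

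As $|c|=1$, the rule $\|(t,u)\|=|t|$ is well defined and multiplicative on $G$, so it gives the canonical metric. The trivialisation of $\cP$ therefore has norm $1$. By the functional equation of theta functions, the logarithm of the norm of the trivialisation of $\cL$ is a quadratic polynomial in $w=\log|u|\in\mathbb R^d$, up to a bounded term. It follows that
\[
|\tilde f_i(u)|\le\|f_i\|_{\mathfrak p}\exp\big(Cn(1+|w|^2)\big).
\]
Cauchy's inequality bounds $|f_{i,\mu}|e^{\langle\mu,w\rangle}$ by the right hand side. Letting $w$ tend to $\mu/2Cn$, we obtain
\[
|f_{i,\mu}|\le\|f_i\|_{\mathfrak p}\exp\big(Cn-|\mu|^2/4Cn\big).
\]
Now expand
\[
\det\big(\tilde f_i(u^{a(l)})\big)=\sum_{\mu_1,\dots,\mu_L}f_{1,\mu_1}\cdots f_{L,\mu_L}\det\big((u^{a(l)})^{\mu_i}\big).
\]
The determinants on the right have absolute value at most $1$, since $u^a\in T^0$. They vanish unless the $\mu_i$ are distinct, in which case $\sum|\mu_i|^2\gg L^{1+2/d}$. So for some constant $C'>0$,
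\begin{equation}\label{atp}
\log\|\Delta\|_{\mathfrak p}\le\sum_i\log\|f_i\|_{\mathfrak p}+O(Ln)-C'L^{1+2/d}/n .
\end{equation}

\medskip\noindent\textbf{Step 5: conclusion.}
Sum \eqref{other} and \eqref{atp} over all places, and compare with \eqref{hf} and \eqref{lower}. This gives $L^{2/d}/n\ll nS^2$. On the other hand,
\[
L^{2/d}/n\gg n(nS)^{2/d}\geq nS^2(\log S)^{2/d}.
\]
For large $S$ this is a contradiction. \qed

\section{Transcendence of CM-values}\label{seccm}

We return to the notation of the introduction, with $N$ arbitrary.

\subsection{From \texorpdfstring{$\Theta$}{Theta}-functions to extensions}

For a CM-divisor $\cD$, let $e_\cD$ be the sum of the $e_f$ with $f\in\mathrm{Sp}(\cD)$.

\begin{prop}\label{span}
Fix a CM-divisor $\cD$, and let $\cE$ run over the CM-divisors.
\begin{enumerate}
\item[(i)] If $e_\cD[\cE]=0$, then $\Theta(\cD,\cE)$ is algebraic.
\item[(ii)] The classes $e_\cD[\cE]$ for which $\Theta(\cD,\cE)$ is algebraic span a $\Q$-vector space of dimension at most $g^2$.
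\end{enumerate}
\end{prop}
\begin{proof}
Let $\Gamma_0\subset\Gamma$ be a torsion-free principal congruence subgroup. Then $\tilde X=\Gamma_0\backslash\Hp$ is a Mumford curve. By the theorem of \v{C}erednik and Drinfeld with level structure, the covering $\varpi\colon\tilde X\to X_N$ is defined over $\Qb$. Choose $z_0\in\Hp$ with algebraic image, away from the orbits of the points of $\cD$.

By Manin and Drinfeld \cite{MD,GvdP}, the Jacobian of $\tilde X$ is $\tilde J=T/\Lambda$ with $T=\mathrm{Hom}(\Gamma_0,\Cp^\times)$. The Abel--Jacobi map $\iota$ based at $z_0$ lifts to the map $\tilde\iota\colon\Hp\to T$ that sends $z$ to the factor of automorphy of $(z)-(z_0)$. Moreover $\tilde\iota(\gamma z)=\lambda_\gamma\tilde\iota(z)$, where $\gamma\mapsto\lambda_\gamma$ is an isomorphism $\Gamma_0^{\mathrm{ab}}\to\Lambda$.

Let $\theta(z)=\Theta(\cD,(z)-(z_0))$, and view its factor of automorphy $c$ as a character of $\Lambda$. The map
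\[
s\colon z\mapsto(\theta(z),\tilde\iota(z))\in G_c
\]
is $\Gamma_0$-invariant. It is a meromorphic, hence rational, section of the $\mathbb G_m$-torsor $\iota^*G_c$ on $\tilde X$. Its divisor is twice the pullback under $\varpi$ of the image of $\cD$, and this divisor is defined over $\Qb$. Since $\iota^*\colon\Pic^0(\tilde J)\to\Pic^0(\tilde X)$ is an isomorphism over $\Qb$, the extension $G_c$ is defined over $\Qb$. By Lemma \ref{unit}, $c$ is admissible.

The section $s$ is determined by its divisor and by $s(z_0)=0$, so it too is defined over $\Qb$. Summing its values over $\cE$ gives
\[
\big(\Theta(\cD,\cE),\tilde\iota(\cE)\big)\in G_c(\Qb).
\]
By Lemma \ref{unit} again, $\tilde\iota(\cE)\in\tilde J^0$. Thus $\Theta(\cD,\cE)$ is algebraic if and only if $\tilde\iota(\cE)\in\ker\kappa_c$.

Under the principal polarisation, the class of $G_c$ is $\pm2\varpi^*[\cD]$. The $A_f$ are simple and pairwise non-isogenous. So the smallest abelian subvariety containing a non-zero multiple of this class is $\varpi^*(e_\cD J)$. The subvariety $A'$ of Theorem \ref{rank} is its orthogonal complement. Hence a multiple of $e_\cD\varpi_*$ induces an isogeny $\tilde J/A'\to e_\cD J$. As $\dim e_\cD J\le g$ and $\varpi_*\tilde\iota(\cE)=[\cE]$, both claims follow from Theorem \ref{rank}.
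\end{proof}

\subsection{Galois stabilisers}

We use the Andr\'e--Oort theorem for $X_N^4$, which follows from the case of $\mathcal A_8$ in \cite{Tsi}. It says that the special points of a closed subvariety lie on finitely many special subvarieties contained in it.

\begin{lemma}\label{stab}
There is a constant $C$, depending only on $N$, with the following property. Let $e\neq0$ be a sum of distinct $e_f$, and let $\tau$ be a CM-point with order $\cO$. If more than $C$ elements of $\Pic(\cO)$ fix $e[\cD_\tau]$, then $P'=wP$ for some $w\in W_N$ with $we=e$. Whenever such a $w$ exists, $e[\cD_\tau]=0$.
\end{lemma}
\begin{proof}
For the last claim, note that $w$ negates $P-wP$ but acts trivially on the image of $e$.

Choose $m\geq1$ with $me\in\mathrm{End}(J)$, and let $t$ be the order of the finite group $J(\Q_{p^2})_{\mathrm{tors}}$. Define
\[
\Phi\colon X_N^2\to J,\qquad (Q_1,Q_2)\mapsto t\cdot(me)(Q_1-Q_2).
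\]
Put $z=(P,P')$, and let $\sigma\in\Pic(\cO)$ fix $e[\cD_\tau]$. Both $z$ and $\sigma z$ are defined over $\Q_{p^2}$, so $\Phi(\sigma z)=\Phi(z)$. Thus $(z,\sigma z)$ is a special point of
\[
\{(z_1,z_2):\Phi(z_1)=\Phi(z_2)\}\subset X_N^2\times X_N^2 .
\]
Let $V_1,\dots,V_s$ be the special subvarieties given by the Andr\'e--Oort theorem. The total number of isolated points in the fibres of the $V_i$ over a point $z_1$ is bounded by some $C$. We may take the same $C$ for the finitely many $e$.

The points $\sigma z$ are distinct. If there are more than $C$ of them, one lies on a positive-dimensional component $V\subset X_N^2$ of the fibre of some $V_i$ over $z$. Since $z$ is special, so is $V$, and $\Phi$ is constant on $V$. Now $\Phi$ is non-constant on every horizontal or vertical curve. So $V$ is the image of the graph of some $\gamma\in B_N^\times$ of positive norm, acting on the complex upper half plane. The constancy of $\Phi$ says that $\gamma^*\eta=\eta$ for the lift of each $\eta\in e\,H^0(X_N,\Omega^1)$.

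Let $R_N^1$ be the group of elements of norm $1$ in $R_N$. The stabiliser of such an $\eta\neq0$ is a proper closed subgroup of $\mathrm{PSL}_2(\mathbb R)$ containing the lattice $R_N^1/\{\pm1\}$. It is discrete by Borel's density theorem. So, modulo scalars, $R_N^1$ has finite index in the group generated by $R_N^1$ and $\gamma$. For each $\ell\nmid N$, this group has a finite orbit on the tree at $\ell$, and hence a fixed point. The only fixed point of $R_N^1$ is the vertex $R_N\otimes\Z_\ell$.

Therefore $\gamma$ normalises $R_N$, and $V$ is the graph of some $w\in W_N$ with $we=e$. We get $\sigma P'=w\sigma P$. As $w$ is defined over $\Q$, this gives $P'=wP$.
\end{proof}

\begin{lemma}\label{fields}
Let $H_0,\dots,H_r$ be ring class fields of distinct imaginary quadratic fields $K_0,\dots,K_r$. Every $2^{r+1}$-th power in $\mathrm{Gal}(H_0/K_0)$ extends to an automorphism of $\Qb$ that is trivial on $H_1,\dots,H_r$.
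\end{lemma}
\begin{proof}
Let $\sigma\in\mathrm{Gal}(\Qb/K_0)$. Choose automorphisms $c_i$ that are trivial on $K_i$ and non-trivial on $K_0$. Put $\sigma_0=\sigma^2$ and $\sigma_i=\sigma_{i-1}c_i\sigma_{i-1}^{-1}c_i^{-1}$. Every $\sigma_i$ is trivial on all quadratic fields. Since $c_i$ acts on $\mathrm{Gal}(H_0/K_0)$ by inversion, $\sigma_i=\sigma_{i-1}^2$ on $H_0$. Since $H_i/K_i$ is abelian, $\sigma_i$ is trivial on $H_i$. It is trivial on $H_1,\dots,H_{i-1}$ by induction, as these fields are Galois over $\Q$. So $\sigma_r$ is the required extension.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Siegel's theorem and genus theory give, for an order of discriminant $\Delta$,
\begin{equation}\label{siegel}
\#\Pic(\cO)=|\Delta|^{1/2+o(1)}\qquad\text{and}\qquad\#\Pic(\cO)[2]=|\Delta|^{o(1)} .
\end{equation}
Let $C$ be as in Lemma \ref{stab} and put $r=g^2$. By \eqref{siegel}, we may choose $C_N$ such that $\Pic(\cO)$ contains more than $C$ distinct $2^{r+1}$-th powers whenever $|\Delta|>C_N$.

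\begin{proof}[Proof of Theorem \ref{main}]
Part (a) is Proposition \ref{span}(i). Part (c) is Lemma \ref{stab} for $e=e_f$, since all of $\Pic(\cO)$ fixes the zero class.

For (b), put $e=e_\cD$. An exceptional $\tau$ has $e[\cD_\tau]\neq0$. By Lemma \ref{stab}, the stabiliser of this class in $\Pic(\cO)$ has at most $C$ elements. By Proposition \ref{span}(ii), the classes of all exceptional points lie in one space of dimension at most $r$. This space is spanned by points over some number field $k$. Each stabiliser therefore has index at most $[k:\Q]$, and $\#\Pic(\cO)\le C[k:\Q]$. This leaves finitely many $\tau$.

Finally, suppose that $\tau_0,\dots,\tau_r$ are exceptions with $|\Delta|>C_N$ in distinct fields. Their classes are linearly dependent. After renumbering, $e[\cD_{\tau_0}]$ lies in the span of the others. By Lemma \ref{fields}, it is fixed by all $2^{r+1}$-th powers in its class group. There are more than $C$ of these, which is a contradiction.
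\end{proof}

\begin{proof}[Proof of Corollary \ref{density}]
By \eqref{siegel}, there are $Y^{3/2+o(1)}$ CM-points modulo $\Gamma$ with $|\Delta|\le Y$. A single field contains at most $Y^{1/2}$ of the orders, and so at most $Y^{1+o(1)}$ of the points.

Call $\tau$ \emph{generic} if $|\Delta|>C_N$ and $P'\notin W_NP$. For $\sigma\in\Pic(\cO)$ we have $(\sigma P)'=\sigma^{-1}P'$. So the equation $(\sigma P)'=w\sigma P$ has at most $\#\Pic(\cO)[2]$ solutions $\sigma$ for each $w$. Hence at most $Y^{1+o(1)}$ points are not generic.

By Theorem \ref{main}(c), the spectrum of a generic point contains every $f$, and there is at least one $f$ because $g>0$. By Theorem \ref{main}(b), for each generic $\tau_1$ the generic $\tau_2$ with $\Theta(\tau_1,\tau_2)$ algebraic lie in at most $g^2$ fields. The value is undefined for only boundedly many $\tau_2$. In total we lose at most $Y^{5/2+o(1)}$ of the $Y^{3+o(1)}$ pairs.

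The quotient equals $\Theta(\cD,\cD_{\tau_2})$ for $\cD=\cD_{\tau_1}-\pi^{-1}\cD_{\tau_1}$, whose class is $(1-w_p)[\cD_{\tau_1}]$. If $w_p$ acts non-trivially on $J$, the same argument applies. If it acts trivially, the quotient is algebraic by Theorem \ref{main}(a). For $g>0$, the Riemann--Hurwitz formula shows that $w_p$ acts trivially exactly when $g=1$ and $w_p$ has no fixed point. The levels of genus one are $14,15,21,33,34,46$, and Ogg's fixed point formula \cite{Ogg} gives the six listed pairs.
\end{proof}

\subsection{Proof of Theorem \ref{norms}}

Let $D_i$ be fundamental, and let $\xi$ be the Hodge class of degree one on $X_N$, which is $W_N$-invariant. The Gross--Zagier formula for Shimura curves \cite{YZZ,CST} shows that $e_f(Z_i-\deg(Z_i)\xi)\ne0$ if and only if $L'(f/K_i,1)\neq0$. Since $\cD_i$ maps to $(1-w_M)Z_i$, we obtain
\[
\mathrm{Sp}(\cD_i)=\{f: a_M(f)=-1\text{ and }L'(f/K_i,1)\neq0\}.
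\]
The root number of $f$ is $-a_N(f)$, and that of $f/K_i$ is $-1$. Suppose that $a_N(f)=-1$, which is automatic if $L(f,1)\neq0$. Then $a_M(f)=-a_p(f)$ and $L'(f/K_i,1)=L(f,1)L'(f\otimes\chi_{D_i},1)$. So $D_1$ and $D_2$ are linked if and only if $\mathrm{Sp}(\cD_1)\cap\mathrm{Sp}(\cD_2)$ contains some $f$ with $a_N(f)=-1$. Equivalently,
\[
(1-w_N)\,e_{\cD_1}[\cD_2]\neq0 .
\]

The non-trivial automorphism of $K_2$ acts on $[\cD_2]$ as $w_N$. So $\mathrm{Gal}(\Qb/\Q)$ acts on the displayed class through $\chi_{D_2}$. These characters are distinct. Hence the classes $e_{\cD_1}[\cD_2]$, for distinct $D_2$ linked to $D_1$, are linearly independent. By Proposition \ref{span}(ii), at most $g^2$ of the values $\Theta(\cD_1,\cD_2)$ are algebraic. The same argument applies to $\Theta_p(D_1,D_2)=\Theta(\pi^{-1}\cD_1,\cD_2)$, because $\pi^{-1}\cD_1$ has the same spectrum as $\cD_1$.

If $X_N/w_N$ has genus zero, then $w_N=-1$ on $J$. A pair that is not linked then has $e_{\cD_1}[\cD_2]=0$, and Proposition \ref{span}(i) shows that both values are algebraic. \qed

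\end{document}
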